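# A short proof of coalgebraic completeness-via-canonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahlqvist's completeness-via-canonicity theorem states that a suitable coalgebraic logic remains strongly complete when canonical axioms are added. We prove it by one construction: take a canonical model of the canonical extension, and push it down to the prime filters of the original algebra. The verification uses only naturality and monotonicity. The additivity hypotheses of the original theorem turn out to be unnecessary.

## 1. Introduction

### Known results

Jónsson and Tarski [JT] showed that the canonical extension of a Boolean algebra with operators is the complex algebra of a relational frame. Axioms preserved by canonical extension therefore give strongly complete modal logics.

For coalgebras, Kupke, Kurz and Pattinson [KKP], Kurz and Rosický [KR], and Schröder and Pattinson [SP] constructed models on the ultrafilters of a modal algebra that satisfy the truth lemma. These models are not unique, and their underlying frames need not validate additional axioms. In [SP], a suitable model is chosen separately for each logic.

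The general theorem is the main result of Dahlqvist's thesis [D, Theorem 5.47, "Coalgebraic completeness-via-canonicity for smooth DLEs"]. The terminology is recalled in Section 2.

> **Dahlqvist's theorem.** Let $L$ be a finitary functor on distributive lattices that preserves regular epimorphisms and defines a variety of lattice expansions with smooth operations. Let $\delta$ interpret $L$ in coalgebras for a functor $T$ on posets. Suppose that the transpose $\hat\delta$ has right inverses. Suppose also that, on posets of prime filters, the maps defined by $\delta$ are completely (anti-)$k$-additive or completely (anti-)$k$-multiplicative in each argument. Then, for every set $\mathrm{Ax}$ of canonical equations, the logic of $L$ and $\mathrm{Ax}$ is strongly complete for the $T$-coalgebras validating $\mathrm{Ax}$.

The argument in [D] has four stages:

1. Show that $k$-additive maps have completely $k$-additive extensions.
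2. Prove continuity properties of these extensions, using six topologies.
3. Characterise smoothness by uniqueness of continuous extensions.
4. Use this to identify the canonical extension with the complex algebra supplied by the given right inverse.

The related papers [DP] and [D16] develop the method and apply it to logics with relational semantics. I know of no simpler proof of the general theorem.

### What is new

We replace all four stages by one short lemma. Section 3 contains the whole proof, and the only substantial outside result it uses is the prime filter theorem.

The theorem we obtain is stronger. Monotonicity replaces the $k$-additivity conditions. Finitarity and preservation of regular epimorphisms are not used. Non-smooth operations are allowed under a one-sided continuity condition.

The construction also avoids a real obstacle to stage 4: an arbitrary right inverse need not produce the canonical extension (Example 4).

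The thesis has a Boolean companion theorem [D, Theorem 5.49]. We prove it with two qualifications and show by counterexamples that both are necessary.

Mapping a larger structure down onto the canonical frame is an idea familiar from Fine's canonicity theorem [F]. Here the larger structure is simply the dual of the canonical extension.

Sections 5 and 6 are complements and are not needed for the main theorem.

## 2. Setting and statement

### Lattices

Let $\mathcal C$ be the category $\mathbf{DL}$ of distributive lattices, $\mathbf{BDL}$ of bounded distributive lattices, or $\mathbf{BA}$ of Boolean algebras. Let $\mathcal D$ be the category of posets in the first two cases, and of sets (discrete posets) in the third.

For $A\in\mathcal C$, let $SA=\mathrm{Hom}_{\mathcal C}(A,2)$, viewed as the set of prime filters ordered by inclusion. For $\mathbf{DL}$ this includes $\varnothing$ and $A$, as the adjunction in [D] requires. For $X\in\mathcal D$, let $PX$ be the lattice of upsets of $X$. Both $S$ and $P$ act on maps by inverse image. Put
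$$\hat a=\{x\in SA: a\in x\}.$$
The map $a\mapsto\hat a$ is a homomorphism $A\to PSA$. Hats and inverse images are applied to tuples coordinatewise.

### Syntax and semantics

Let $L:\mathcal C\to\mathcal C$ define a variety of expansions. Thus $LA$ is generated by symbols $f[a]$, where $f$ is an $n$-ary modality and $a\in A^n$, and $Lr(f[a])=f[ra]$ for each homomorphism $r$. The $L$-algebras $\alpha:LA\to A$ form a variety with operations $f^A(a)=\alpha(f[a])$.

Let $T:\mathcal D\to\mathcal D$ be a functor and $\delta:LP\to PT$ a natural transformation. The *predicate lifting* of $f$ is $\lambda^f_X(U)=\delta_X(f[U])$, for $U\in(PX)^n$. Naturality says that, for $r:Y\to X$ and $t\in TY$,
$$Tr(t)\in\lambda^f_X(U)\iff t\in\lambda^f_Y(r^{-1}U).\tag{1}$$

The *complex algebra* of a coalgebra $\xi:X\to TX$ is the $L$-algebra on $PX$ with operations
$$f^\xi(U)=\xi^{-1}\lambda^f_X(U).$$
Formulas are evaluated in this algebra. The coalgebra *validates* an equation if its complex algebra satisfies it.

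The transpose $\hat\delta_A:TSA\to SLA$ is determined by
$$f[a]\in\hat\delta_A(t)\iff t\in\lambda^f_{SA}(\hat a).$$
We use two hypotheses.

**(H1)** Each $\hat\delta_A$ has a right inverse $s_A$ in $\mathcal D$, not necessarily natural in $A$.

**(H2)** Each argument of each modality $f$ is labelled isotone or antitone, and the maps $\lambda^f_{SA}$ behave accordingly.

By (H1), every $L$-algebra $(A,\alpha)$ has a coalgebra $c_A=s_A\circ S\alpha:SA\to TSA$. Since $\hat\delta_A(c_A(x))=\alpha^{-1}(x)$, it satisfies
$$c_A(x)\in\lambda^f_{SA}(\hat a)\iff f^A(a)\in x.\tag{2}$$
This is the usual coherence condition of [KKP, SP].

### Canonical extensions

Fix a modality $f$. Write $\preceq$ for the product order on $n$-tuples, reversed in the antitone coordinates. Then (H2) says that $U\preceq V$ implies $\lambda^f_{SA}(U)\subseteq\lambda^f_{SA}(V)$.

A member of $PSA$ is *closed* if it is an intersection of sets $\hat a$, and *open* if it is a union of such sets. A *closed tuple* has closed isotone coordinates and open antitone coordinates. An *open tuple* has open isotone coordinates and closed antitone coordinates. Each tuple $\hat a$ is both.

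Let $C$ range over closed tuples and $O$ over open tuples. The two standard extensions of $f^A$ [JT, GJ] are
$$
f^\sigma(U)=\bigcup_{C\preceq U}\ \bigcap_{C\preceq\hat a}\widehat{f^A(a)},
\qquad
f^\pi(U)=\bigcap_{U\preceq O}\ \bigcup_{\hat a\preceq O}\widehat{f^A(a)}.
$$
By (2) and (H2), $\hat a\preceq\hat b$ implies $\widehat{f^A(a)}\subseteq\widehat{f^A(b)}$. Hence both extensions send $\hat a$ to $\widehat{f^A(a)}$. Directly from the definitions,
$$
f^\sigma(U)=\bigcup_{C\preceq U}f^\sigma(C),
\qquad
f^\pi(U)=\bigcap_{U\preceq O}f^\pi(O).\tag{3}
$$
The operation is *smooth* if $f^\sigma=f^\pi$.

(The thesis also gives two-sided formulas, using intervals between closed and open sets. For monotone operations these agree with ours, except possibly in $\mathbf{DL}$ when an argument is $\varnothing$ or $SA$. There no such interval exists, so the two-sided formulas would make no operation of positive arity smooth. Our convention therefore loses no case of the theorem.)

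For each $f$, choose one of the two extensions and call it $f^*$. The *canonical extension* $A^*$ is $PSA$ with the operations $f^*$. As in [D], a set $\mathrm{Ax}$ of equations is *canonical* if the variety $\mathcal V$ of $L$-algebras satisfying it is closed under $A\mapsto A^*$.

### The theorem

For sets of formulas $\Phi,\Psi$, write $\Phi\vdash\Psi$ if the equations of $\mathcal V$ prove that some finite conjunction from $\Phi$ lies below some finite disjunction from $\Psi$. In $\mathbf{DL}$, these conjunctions and disjunctions are nonempty.

The logic is *strongly complete* for a class of coalgebras if, whenever $\Phi\nvdash\Psi$, some state of some coalgebra in the class, under some valuation, satisfies all of $\Phi$ and none of $\Psi$.

**Theorem 1.** *Assume (H1) and (H2). Suppose that each modality $f$ satisfies one of the following, for all $L$-algebras $A$ and all tuples $U$:*

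- **(S)** $f^\sigma=f^\pi$;
- **(J)** $f^*=f^\sigma$ *and* $\lambda^f_{SA}(U)=\bigcup_{C\preceq U}\lambda^f_{SA}(C)$;
- **(M)** $f^*=f^\pi$ *and* $\lambda^f_{SA}(U)=\bigcap_{U\preceq O}\lambda^f_{SA}(O)$.

*Then, for every canonical set $\mathrm{Ax}$, the logic of $L$ and $\mathrm{Ax}$ is strongly complete for the $T$-coalgebras validating $\mathrm{Ax}$.*

Dahlqvist's theorem needs only case (S).

## 3. The proof

**Lemma 2.** *Assume (H1) and (H2). Let $X=SA$, and let $B$ be any $L$-algebra with underlying lattice $PX$. There is a coalgebra $\xi:X\to TX$ such that, for every modality $f$, tuple $U$, closed tuple $C$ and open tuple $O$,*
$$
C\preceq U\ \Rightarrow\ f^B(C)\subseteq f^\xi(U),
\qquad
U\preceq O\ \Rightarrow\ f^\xi(U)\subseteq f^B(O).
$$

*Proof.* Put $Y=SB$. Define monotone maps $e:X\to Y$ and $p:Y\to X$ by
$$e(x)=\{V\in PX:x\in V\},\qquad p(y)=\{a\in A:\hat a\in y\},$$
and let $\xi$ be the composite
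$$X\xrightarrow{\ e\ }Y\xrightarrow{\ c_B\ }TY\xrightarrow{\ Tp\ }TX.$$

For $V\in PX$ write $V^\sharp=\{y\in Y:V\in y\}$. Fix $x\in X$ and put $t=c_B(e(x))$. By (2) for $B$, and by (1),
$$
x\in f^B(U)\iff t\in\lambda^f_Y(U^\sharp),
\qquad
x\in f^\xi(U)\iff t\in\lambda^f_Y(p^{-1}U).\tag{4}
$$

The maps $\sharp$ and $p^{-1}$ agree on the sets $\hat a$. The first preserves inclusions, and the second preserves all intersections and unions. Hence
$$V^\sharp\subseteq p^{-1}V\ \text{ for closed }V,\qquad p^{-1}V\subseteq V^\sharp\ \text{ for open }V.$$
So $C\preceq U$ implies $C^\sharp\preceq p^{-1}U$, and $U\preceq O$ implies $p^{-1}U\preceq O^\sharp$. Both claims now follow from (4) and (H2). ∎

*Proof of Theorem 1.* Let $A$ be the Lindenbaum algebra, that is, the free $\mathcal V$-algebra on the propositional variables. By canonicity, $A^*\in\mathcal V$. Apply Lemma 2 to $B=A^*$. It gives a coalgebra $\xi$ on $SA$ with
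$$\bigcup_{C\preceq U}f^*(C)\ \subseteq\ f^\xi(U)\ \subseteq\ \bigcap_{U\preceq O}f^*(O).\tag{5}$$
In particular, $f^\xi(\hat a)=\widehat{f^A(a)}$. We claim that $f^\xi=f^*$.

In case (S), both outer terms of (5) equal $f^*(U)$, by (3).

In case (J), the left term of (5) equals $f^\sigma(U)$. Conversely, (J) and (H2) give
$$f^\xi(U)=\bigcup_{C\preceq U}f^\xi(C)\subseteq\bigcup_{C\preceq U}\ \bigcap_{C\preceq\hat a}f^\xi(\hat a)=f^\sigma(U).\tag{6}$$

In case (M), the right term of (5) equals $f^\pi(U)$. Conversely, (M) and (H2) give
$$f^\xi(U)=\bigcap_{U\preceq O}f^\xi(O)\supseteq\bigcap_{U\preceq O}\ \bigcup_{\hat a\preceq O}f^\xi(\hat a)=f^\pi(U).\tag{7}$$

So the complex algebra of $\xi$ is $A^*$, and $\xi$ validates $\mathrm{Ax}$. The map $a\mapsto\hat a$ is a homomorphism $A\to A^*$. Under the valuation $v\mapsto\hat v$, a formula therefore holds at $x$ exactly when its class in $A$ belongs to $x$.

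If $\Phi\nvdash\Psi$, the prime filter theorem gives $x\in SA$ containing the classes of all formulas in $\Phi$ and of none in $\Psi$. This is the required state. ∎

## 4. Recovering the theorems of the thesis

### The main theorem

In Dahlqvist's theorem, (H1) and (S) are hypotheses. It remains to check (H2).

A map $m$ is *completely $k$-additive* if
$$m\Big(\bigcup\mathcal U\Big)=\bigcup\Big\{m\Big(\bigcup\mathcal W\Big):\mathcal W\subseteq\mathcal U,\ |\mathcal W|\le k\Big\}.$$
Take $\mathcal U=\{U,V\}$ with $U\subseteq V$. The left side is $m(V)$, and $m(U)$ is a term on the right. So $m$ is isotone. The same substitution shows that $k$-multiplicative maps are isotone and that the two "anti" variants are antitone. Thus (H2) holds, and Dahlqvist's theorem follows in full.

### Non-smooth operations

In $\mathbf{BDL}$ and $\mathbf{BA}$, the closed tuples below $U$ form a $\preceq$-directed family with join $U$. So (J) holds whenever the lifting preserves directed joins. Dually, (M) holds whenever it preserves down-directed meets. This covers relational modalities of any arity, such as fusion (with $\sigma$) and its residuals (with $\pi$), without any smoothness check.

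### The Boolean companion

Let $\mathcal C=\mathbf{BA}$. Give $PSA$ the topology whose basic sets are the intervals from a closed set up to an open set.

Call $\lambda^f_{SA}$ *lower continuous* if each set $\{U:t\in\lambda^f_{SA}(U)\}$ is open in $(PSA)^n$, and *upper continuous* if each such set is closed. These are the conditions called $(\sigma,\gamma^\uparrow)$- and $(\sigma,\gamma^\downarrow)$-continuity in [D]. Theorem 5.49 of [D] asserts completeness-via-canonicity under (H1) when all liftings are lower continuous or all are upper continuous.

That theorem is deduced in [D] from Theorem 5.45, which assumes that the operations of all $L$-algebras are isotone. This assumption implies (H2): apply it to the complex algebra of the constant coalgebra with value $t$, for each $t\in TSA$.

Given (H2), lower continuity implies (J). Indeed, if $t\in\lambda^f_{SA}(U)$, the same holds throughout a product of intervals around $U$. The $\preceq$-least corner of that product is a closed tuple below $U$. Dually, upper continuity implies (M).

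Theorem 1 therefore gives the Boolean companion with two qualifications:

- Monotonicity is assumed, although the printed statement omits it.
- In the upper continuous case, canonicity refers to the $\pi$-extension.

Examples 5 and 6 show that the statement is false if either qualification is dropped.

## 5. A weaker notion of canonicity suffices

Our definition of canonicity includes the requirement that $A^*$ is again an $L$-algebra. One might instead ask only that the equations in $\mathrm{Ax}$ be preserved. For bounded lattices and Boolean algebras this makes no difference. The proof is the same construction with an ultrapower in place of $A^*$, in the spirit of [F, GHV].

**Proposition 3.** *Let $\mathcal C$ be $\mathbf{BDL}$ or $\mathbf{BA}$. Under the hypotheses of Theorem 1, the canonical extension of every $L$-algebra $A$ is the complex algebra of a coalgebra on $SA$. In particular, it is an $L$-algebra.*

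*Proof.* Let $I$ be the set of finite subsets of $A$. Choose an ultrafilter $\mathcal F$ on $I$ containing $\{i:a\in i\}$ for each $a\in A$. The ultrapower $B=A^I/\mathcal F$ is an $L$-algebra. With $d:A\to B$ the diagonal map, put
$$p=Sd,\qquad e(x)=\big\{[b_i]:\{i:b_i\in x\}\in\mathcal F\big\},\qquad \xi=Tp\circ c_B\circ e.$$

Suppose $x\in f^\sigma(U)$, witnessed by a closed tuple $C\preceq U$. Let $b_i\in A^n$ be the $\preceq$-meet of the finitely many $a\in i^n$ with $C\preceq\hat a$, and let $b=[b_i]\in B^n$. Since $C\preceq\hat b_i$, we have $f^A(b_i)\in x$ for all $i$. Hence $f^B(b)\in e(x)$.

Whenever $C\preceq\hat a$, we have $b\preceq d(a)$, and so $\hat b\preceq p^{-1}\hat a$. As $C$ is the $\preceq$-meet of these tuples $\hat a$,
$$\hat b\preceq p^{-1}C\preceq p^{-1}U.$$
Now (2), (H2) and (1) give $x\in f^\xi(U)$.

The order-dual argument shows that $x\notin f^\pi(U)$ implies $x\notin f^\xi(U)$. Thus $f^\sigma\le f^\xi\le f^\pi$. This settles case (S), and (6) and (7) settle the other two cases. ∎

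## 6. Three examples

Throughout this section $\mathcal C=\mathbf{BA}$, so (H1) just says that each $\hat\delta_A$ is surjective. Finite subsets of the Stone space $SA$ are closed. Hence the interval topology of Section 4 refines the product topology of $2^{SA}$, and it suffices to check continuity in the latter.

### Example 4: the given right inverse need not work

Take ordinary modal logic, with $T$ the powerset functor. Let $A$ be the algebra of finite and cofinite subsets of $\mathbb N$, with $\Diamond\bot=\bot$ and $\Diamond a=\top$ otherwise. Then $SA=\mathbb N\cup\{\infty\}$, and $S\alpha$ is constant, with value $u$ say.

Every nonempty $\hat a$ meets $\mathbb N$, so $\hat\delta_A(\mathbb N)=u$. We may therefore choose $s_A(u)=\mathbb N$. The resulting coalgebra $c_A$ refutes $v\le\Diamond v$ under $v\mapsto\{\infty\}$, although this inequality holds in $A$ and in its canonical extension.

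So the comparison in [D, Theorem 5.45] fails for arbitrary right inverses. Lemma 2 works with any choice.

### Example 5: the upper continuous case needs the π-extension

Let $X_*=X\sqcup\{*\}$. Let $TX$ be the set of binary relations on $X_*$, with maps fixing $*$ and acting by direct image. Interpret a binary modality by
$$E\in\lambda^\Box_X(U,V)\iff\text{every }(y,z)\in E\text{ has }y\in U\text{ or }z\in V.$$
This lifting is isotone and upper continuous, and it preserves nonempty intersections in each argument. Let $L$ be presented by the axioms that $\Box$ preserves binary meets in each argument.

*(H1) holds.* Given $u\in SLA$, write $N(a,b)$ for $\Box[a,b]\in u$, and identify $*$ with $\varnothing\subseteq A$. Let $E$ consist of the pairs $(y,z)$ such that $N(a,b)$ always implies $a\in y$ or $b\in z$. Clearly $N(a,b)$ implies $E\in\lambda^\Box(\hat a,\hat b)$.

Suppose $N(a,b)$ fails. The set $\{a':N(a',b)\}$ is empty or a filter omitting $a$, so it lies in some $y\in(SA)_*$ omitting $a$. The set $\{b':N(a',b')\text{ for some }a'\notin y\}$ is then empty or a filter omitting $b$, so it lies in some $z\in(SA)_*$ omitting $b$. Now $(y,z)\in E$, so $E\notin\lambda^\Box(\hat a,\hat b)$. Thus $\hat\delta_A(E)=u$.

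*The axiom $\Box(\neg v,v)=\bot$ is canonical for $\sigma$.* Call a pair $(C,D)$ of closed sets a *witness at $x$* if $\Box(a,b)\in x$ whenever $C\subseteq\hat a$ and $D\subseteq\hat b$.

If $(C_1,D_1)$ and $(C_2,D_2)$ are witnesses, so is $(C_1\cap C_2,D_1\cup D_2)$. Indeed, by compactness, any $\hat a\supseteq C_1\cap C_2$ contains some $\hat a_1\cap\hat a_2$ with $C_i\subseteq\hat a_i$. With the symmetric statement, this shows that $\Box^\sigma$ preserves binary meets in each argument.

Disjoint closed sets are separated by some $\hat a$, so under the axiom they never form a witness. Hence $\Box^\sigma(\neg U,U)=\varnothing$.

*Strong completeness fails.* Let $\Phi=\{\Box(\neg v_i,v_{i+1}):i\ge0\}$. A state satisfying $\Phi$ also satisfies $\Box(\neg U,U)$, where $U$ is the union of the values of the $v_i$. So $\Phi$ is unsatisfiable in coalgebras validating the axiom.

However, the constant coalgebra on $\{1,\dots,n\}$ whose value is the cycle $*\to1\to\dots\to n\to*$ validates the axiom. With $v_i=\{1,\dots,i\}$ for $i\le n$, it satisfies the formulas of $\Phi$ with $i<n$. So $\Phi$ is consistent.

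### Example 6: monotonicity is needed

Let $TX$ consist of the triples $(K,\mathcal G,\mathcal H)$ such that:

- $K\subseteq X$;
- $\mathcal G$ is a chain of subsets of $K$ that is closed in $2^K$;
- $\mathcal H\subseteq\mathcal G$ contains all non-isolated points of $\mathcal G$, and so is also closed.

A map $r$ sends this triple to $(r[K],j^{-1}\mathcal G,j^{-1}\mathcal H)$, where $j:2^{r[K]}\to2^K$ is the continuous order embedding $V\mapsto K\cap r^{-1}V$.

Interpret three unary modalities $\Diamond,g,h$ by the respective conditions
$$U\cap K\ne\varnothing,\qquad U\cap K\notin\mathcal G,\qquad U\cap K\notin\mathcal H.$$
These liftings are natural and lower continuous. Present $L$ by the following sound axioms, where $\triangle$ is symmetric difference:

- $\Diamond$ preserves finite joins;
- $ga\le ha$;
- $\Diamond(a\setminus b)\wedge\Diamond(b\setminus a)\le ga\vee gb$;
- $ma\le mb\vee\Diamond(a\triangle b)$ for $m\in\{g,h\}$.

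*(H1) holds.* Given $u\in SLA$, let $K$ be the complement of $\bigcup\{\hat a:\Diamond[a]\notin u\}$. By compactness, $\Diamond[a]\in u$ exactly when $\hat a$ meets $K$. Put
$$\mathcal G_0=\{\hat a\cap K:g[a]\notin u\},\qquad\mathcal H_0=\{\hat a\cap K:h[a]\notin u\}.$$
By the axioms, $\mathcal G_0$ is a chain containing $\mathcal H_0$, and whether $g[a]$ or $h[a]$ lies in $u$ depends only on $\hat a\cap K$.

An accumulation point of $\mathcal G_0$ in $2^K$ is the union of a nonempty chain of strictly smaller members, or the intersection of a nonempty chain of strictly larger members. By compactness, it is not clopen in $K$. Add all these accumulation points to both $\mathcal G_0$ and $\mathcal H_0$. This gives a triple $(K,\mathcal G,\mathcal H)\in TSA$ that $\hat\delta_A$ sends to $u$.

*The axiom $hv=\top$ is canonical for $\sigma$.* For non-monotone operations we use the two-sided definition of [GJ, D]: $x\notin g^\sigma(U)$ means that every basic interval $[C,O]$ containing $U$ contains some $\hat a$ with $ga\notin x$. For the triple constructed from $u=S\alpha(x)$, we claim that this holds exactly when $U\cap K\in\mathcal G$.

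For the forward direction, taking $C$ finite and $O$ cofinite shows that $U\cap K$ lies in the closure of $\mathcal G_0$. Conversely, if $U\cap K\in\mathcal G$, compactness gives $D\in\mathcal G_0$ with $C\cap K\subseteq D\subseteq O$. Choose $\hat a$ between the closed set $C\cup D$ and the open set $O\setminus(K\setminus D)$. Then $\hat a\in[C,O]$ and $\hat a\cap K=D$, so $ga\notin x$.

As in ordinary modal logic, $x\in\Diamond^\sigma U$ exactly when $U$ meets $K$. Hence the canonical extension satisfies the axioms not involving $h$. Since $h^\sigma$ is constantly $\top$, it satisfies the others too.

*Strong completeness fails.* In a coalgebra validating $hv=\top$, every state has $\mathcal H=\varnothing$. Its chain $\mathcal G$ is then compact and discrete, hence finite. So
$$\{\neg gv_i:i\ge0\}\cup\{\Diamond(v_j\setminus v_i):i<j\}$$
is unsatisfiable in such coalgebras. Each finite subset is satisfied in a constant coalgebra with $\mathcal H=\varnothing$ and a sufficiently long finite chain $\mathcal G$. So the set is consistent.
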